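# A short proof of Hall's theorem for association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'ev and Zieschang extended Philip Hall's theorem on finite solvable groups to solvable $\pi$-valenced association schemes. We prove their theorem directly from the definition of a scheme. The main step consists of one double count, two short computations with binary relations, and an induction along the given solvable series. We use no hypergroups, no theory of quotient schemes and no isomorphism theorems. The only result quoted in the proof is Hall's theorem for groups.

## 1. Introduction

### The theorem

Let $X$ be a non-empty finite set. For $r\subseteq X\times X$ and $x\in X$, put $r^*=\{(z,y):(y,z)\in r\}$ and $xr=\{y:(x,y)\in r\}$. An *association scheme* on $X$ is a partition $S$ of $X\times X$ that contains the diagonal $1$, is invariant under $*$, and has the following property: for $p,q,r\in S$, the number
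$$a_{pqr}=|xp\cap yq^*|$$
is the same for all $(x,y)\in r$.

The *valency* of $s\in S$ is $n_s=a_{ss^*1}$. For $A,B\subseteq S$, put
$$n_A=\sum_{s\in A}n_s,\qquad AB=\{r\in S: a_{pqr}\neq0\text{ for some }p\in A,\ q\in B\}.$$
We write $s$ for $\{s\}$.

A non-empty subset $T$ of $S$ is *closed* if $T^*T\subseteq T$. For closed subsets $U\subseteq T$, the *index* of $U$ in $T$ is $n_T/n_U$. We call $U$ *strongly normal* in $T$, and write $U\lhd T$, if $t^*Ut\subseteq U$ for all $t\in T$. The scheme is *solvable* if it has a series of closed subsets
$$\{1\}=T_0\lhd T_1\lhd\dots\lhd T_m=S \tag{1}$$
in which every index $n_{T_i}/n_{T_{i-1}}$ is prime.

Let $\pi$ be a set of primes and $\pi'$ its complement. A *$\pi$-number* is a positive integer whose prime divisors all lie in $\pi$. The scheme is *$\pi$-valenced* if every $n_s$ is a $\pi$-number. In such a scheme, a *closed $\pi$-subset* is a closed subset $P$ for which $n_P$ is a $\pi$-number. It is a *Hall $\pi$-subset* if, in addition, its index in $S$ is a $\pi'$-number.

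**Theorem** (Vasil'ev–Zieschang [3]). *Let $S$ be a solvable $\pi$-valenced association scheme. Then:*

1. *$S$ has a Hall $\pi$-subset.*
2. *Any two Hall $\pi$-subsets $H_1,H_2$ are conjugate, that is, $s^*H_1s=H_2$ for some $s\in S$.*
3. *Every closed $\pi$-subset of $S$ is contained in a Hall $\pi$-subset.*

As in [3], we reduce this to the classical result.

**Hall's theorem** [2]. *In a finite solvable group, every $\pi$-subgroup is contained in a Hall $\pi$-subgroup, and any two Hall $\pi$-subgroups are conjugate.*

### Previous proofs

The difficulty lies in finding a closed $\pi$-subset that is strongly normal in $S$. Vasil'ev and Zieschang take a maximal subnormal closed $\pi$-subset $U$ and show that the quotient $S/\!/U$ is thin. To do so, they need to know that $S/\!/U$ is solvable and that subnormality lifts from $S/\!/U$ to $S$ [3, Theorem 7.4 and Corollary 7.5]. They obtain these facts by developing quotients, the correspondence theorem, the isomorphism theorems and solvability for hypergroups [3, Sections 2–7]. They also use a number of results from the monograph [5].

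Blau [1] extended the theorem to residually thin, $\pi$-separable, $\pi$-valenced hypergroups. Zhang and Guo [4] extended it to $\sigma$-solvable hypergroups. The most compact earlier version of the main step known to me is [4, Lemmas 4.1 and 4.2]. It follows the same plan and imports three results from [1]:

- quotients over subnormal closed subsets are residually thin, with multiplicative valency [1, Theorem 1.1];
- subnormality lifts from such quotients [1, Corollary 3.4];
- a structure lemma for the sets $s^*s$ [1, Lemma 3.5].

My account of [1] relies on the statements reproduced in [4].

### What is new

The new contribution is the proof of the main step, in Section 3. We move up the series (1), and at each stage choose $U$ maximal among the strongly normal closed $\pi$-subsets of the *current term* $T_{i-1}$. For $s\in T_i$, a direct computation shows that $Us^*UsU$ is another such subset. It therefore equals $U$, which gives $U\lhd T_i$.

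With this choice, the series above $U$ is the one we started with. No series has to be constructed in a quotient, and no subnormality has to be lifted back. The theory that supports these two steps in the earlier proofs is not needed in any form.

Several ingredients are known, and we prove them here from scratch. The reduction to Hall's theorem through a strongly normal closed $\pi$-subset is due to [3]. Lemma 1 is a case of [5, Lemma 2.3.3]. Lemma 2 is a relative form of the known structure lemma for $s^*s$, which is the case $U=\{1\}$; see [5, Lemma 6.7.1], [3, Lemma 4.5] and [1, Lemma 3.5]. The group in Section 4 is the usual group attached to a strongly normal closed subset [5].

## 2. Subsets of $S$ as relations

We identify each subset of $S$ with the union of its members, which is a binary relation on $X$. Since $S$ is a partition, $s\in A$ holds as soon as the relations $s$ and $A$ share one pair.

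By the definition of $a_{pqr}$, the product $AB$ is ordinary composition of relations. So it is associative, it preserves inclusions, and $(AB)^*=B^*A^*$. Also $|xA|=n_A$ for every $x\in X$. In particular $xs$ is never empty. Hence products of non-empty subsets are non-empty, and
$$1\in ss^*,\qquad 1\in s^*s\qquad(s\in S).$$

It follows that the closed subsets are exactly the subsets of $S$ that are equivalence relations on $X$. Every class $xT$ of a closed subset $T$ has $n_T$ points. Thus $n_U$ divides $n_T$ whenever $U\subseteq T$ are closed.

Finally, for $r,s\in S$ and $A,B\subseteq S$,
$$r\in AsB\iff s\in A^*rB^*. \tag{2}$$
Indeed, both sides say that there are pairs $(x,y)\in r$ and $(a,b)\in s$ with $(x,a)\in A$ and $(b,y)\in B$.

## 3. The main step

**Lemma 1.** *If $U$ is closed and $s\in S$, then $n_{UsU}$ divides $n_U^2n_s$.*

*Proof.* Let $f(x,y)=|s\cap(xU\times yU)|$. This is the number of walks
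$$x\xrightarrow{\,U\,}a\xrightarrow{\,s\,}b\xrightarrow{\,U\,}y,$$
and it is non-zero exactly when $(x,y)\in UsU$. For $(x,y)\in s$ it has the constant value
$$c=\sum_{u,v\in U}\sum_{q\in S}a_{usq}\,a_{qvs}.$$
Now $f(x,y)$ depends only on the classes $xU$ and $yU$. If $f(x,y)\neq0$, we can move $x$ and $y$ within these classes to a pair in $s$, so $f(x,y)=c$. Counting all such walks from a fixed $x$ gives $c\,n_{UsU}=n_Un_sn_U$. ∎

**Lemma 2.** *Let $U\lhd T\lhd W$ be closed subsets, let $s\in W$, and put $V=Us^*UsU$. Then $V$ is closed, $U\subseteq V\lhd T$, and $n_V=n_{UsU}$.*

*Proof.* Since $1\in s^*Us\subseteq s^*Ts\subseteq T$, we have $U\subseteq V\subseteq T$. Put $D=UsU$, so that $V=D^*D=V^*$.

*Closedness.* Let $t\in V$. Then $t^*\in V=D^*sU$, so $s\in Dt^*U$ by (2). Since $t\in T$, this gives
$$Dt=UsUt\subseteq UD\,(t^*Ut)\subseteq UDU=D.$$
Thus $DV\subseteq D$. Hence $V^*V=D^*DV\subseteq D^*D=V$, and $V$ is closed.

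*Valency.* For $(x,y)\in D$ we have
$$yV\subseteq xDV\subseteq xD\subseteq yD^*D=yV.$$
So $yV=xD$, and $n_V=n_D$.

*Strong normality.* Let $t\in T$. Since $s^*\in W$, we have $sts^*\subseteq T$, and so
$$s\in stt^*\subseteq (sts^*)\,st^*\subseteq Tst^*.$$
Choose $w\in T$ with $s\in wst^*$. Then $s^*\in ts^*w^*$, and substituting for $s$ and $s^*$ gives
$$t^*Vt=t^*Us^*UsUt\subseteq(t^*Ut)\,s^*\,(w^*Uw)\,s\,(t^*Ut)\subseteq Us^*UsU=V.\qquad∎$$

**Proposition 3.** *A $\pi$-valenced scheme $S$ with a series (1) has a closed $\pi$-subset $O\lhd S$.*

*Proof.* We show by induction that each $T_i$ has a strongly normal closed $\pi$-subset. For $i=0$, take $\{1\}$.

For $i\ge1$, let $U$ be maximal among the strongly normal closed $\pi$-subsets of $T_{i-1}$, and let $s\in T_i$. By Lemma 2, $Us^*UsU$ is a strongly normal closed subset of $T_{i-1}$ containing $U$. By Lemmas 1 and 2, its valency divides the $\pi$-number $n_U^2n_s$. Maximality gives $Us^*UsU=U$, so $s^*Us\subseteq U$. Thus $U\lhd T_i$. ∎

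## 4. Proof of the Theorem

Take $O$ as in Proposition 3.

**A permutation group.** For $s\in S$, define a map $\varphi(s)$ on the set of $O$-classes by
$$xO\mapsto yO\quad\text{whenever }(x,y)\in s.$$
It is defined everywhere because $xs\ne\emptyset$, and it is well defined because $s^*Os\subseteq O$. It is a permutation, with inverse $\varphi(s^*)$. We compose maps from left to right.

If $r\in pq$, then every pair in $r$ is joined by a $p$-step followed by a $q$-step, so $\varphi(r)=\varphi(p)\varphi(q)$. Hence
$$\varphi(AB)=\varphi(A)\varphi(B)\qquad(A,B\subseteq S). \tag{3}$$
Therefore $G=\varphi(S)$ is a group, images of closed subsets are subgroups, and preimages of subgroups are closed.

If $\varphi(s)$ fixes one class, then $s\in O$, so $\varphi(s)$ fixes every class. Thus every orbit of a subgroup $K\le G$ has length $|K|$.

Let $H$ be closed and $x\in X$. The $O$-classes that meet $xH$ form the $\varphi(H)$-orbit of $xO$, and each of them meets $xH$ in one class of $H\cap O$. Therefore
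$$n_H=|\varphi(H)|\,n_{H\cap O}. \tag{4}$$
In particular, for $K\le G$ the closed subset $\varphi^{-1}(K)$, which contains $O$, has valency $|K|\,n_O$ and index $|G:K|$ in $S$. Since $n_O$ is a $\pi$-number, *the preimage of a Hall $\pi$-subgroup of $G$ is a Hall $\pi$-subset of $S$.*

**The group is solvable.** Put $G_i=\varphi(T_i)$, so that $G_0=1$ and $G_m=G$. By (3), $G_{i-1}$ is normal in $G_i$. By (4),
$$\frac{n_{T_i}}{n_{T_{i-1}}}=|G_i:G_{i-1}|\cdot\frac{n_{T_i\cap O}}{n_{T_{i-1}\cap O}}. \tag{5}$$
The last factor is an integer, so $|G_i:G_{i-1}|$ is $1$ or a prime. Hence $G$ is solvable, and Hall's theorem applies to it.

**Parts 1 and 3.** Let $P$ be a closed $\pi$-subset. By (4), $\varphi(P)$ is a $\pi$-subgroup of $G$, so it lies in a Hall $\pi$-subgroup $K$. Then $P$ lies in the Hall $\pi$-subset $\varphi^{-1}(K)$. This proves part 3, and taking $P=\{1\}$ proves part 1.

**Part 2.** Let $H_1,H_2$ be Hall $\pi$-subsets. As just shown, $H_j\subseteq\varphi^{-1}(K_j)$ for some Hall $\pi$-subgroup $K_j$. The valency of each side is the $\pi$-part of $n_S$, so $H_j=\varphi^{-1}(K_j)$.

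By Hall's theorem, there is $s\in S$ with $\varphi(s)^{-1}K_1\varphi(s)=K_2$. By (3), we have $s^*H_1s\subseteq H_2$ and $sH_2s^*\subseteq H_1$. Since $1\in s^*s$,
$$H_2\subseteq s^*(sH_2s^*)s\subseteq s^*H_1s\subseteq H_2.$$
Thus $s^*H_1s=H_2$. ∎

## 5. Two remarks

These remarks are not used above.

**Prime indices.** The primality of the indices in (1) was used only to show that $G$ is solvable. So the same proof works for any $\pi$-valenced scheme with a series (1), whatever its indices, provided that $G$ satisfies the conclusion of Hall's theorem for $\pi$. For example, if each index is a $\pi$-number or a $\pi'$-number, then $G$ is $\pi$-separable by (5). This reduces the scheme case of Blau's extension [1] to the corresponding theorem for $\pi$-separable groups.

**The $\pi$-radical.** The key result of [3], Theorem 8.5, states that a solvable $\pi$-valenced scheme has a strongly normal closed $\pi$-subset containing all subnormal closed $\pi$-subsets. Here subnormality refers to chains of closed subsets in which each step $E\subseteq F$ satisfies $Ef\subseteq fE$ for all $f\in F$. This result also follows from the proof above. By (3) and (4), $\varphi$ maps each subnormal closed $\pi$-subset onto a subnormal $\pi$-subgroup of $G$. Every such subgroup lies in the largest normal $\pi$-subgroup $O_\pi(G)$. So $\varphi^{-1}(O_\pi(G))$ is the required subset.
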